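\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\def\GGA{\textup{GGA}}
\def\SGA{\textup{SGA}}
\def\TGA{\textup{TGA}}
\def\STGA{\textup{STGA}}
\def\supp{\textup{supp}}

\begin{document}
\title[Infinite transitivity via slides of lines]{Infinite transitivity of tame groups via slides of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vskip 0.7cm

\noindent
{\bf Abstract.} Borisov, Gabber, and Vasiu classified the fields over which tame automorphisms of an affine space act transitively on $m$-tuples of distinct points. We prove their full classification from Lagrange interpolation, one commutator identity, and a count of the roots of $s^q-s=h$. Finite and infinite fields are treated together. The same method gives a short proof of their asymptotic degree bounds in dimension $2$, with the constant $18$ lowered to $8$.

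\section*{Preface}

Let $K$ be a field and $n\ge 2$. The main theorem of \cite{BGV} (Thm.\ 1.3 there, Theorem \ref{T1} below) determines exactly how transitive three groups of automorphisms of $\mathbb A^n_K$ are on $K^n$.

Our proof has two steps. The first concerns the permutation of $K^n$ that translates one line along itself and fixes all other points. Over every field, this \emph{slide} agrees on each finite set with a tame automorphism, and the commutator of slides of two intersecting lines is a $3$-cycle. This leaves only a question of parity over $\mathbb F_q$. The second step answers it: if an additive group action moves a rational point, then the orbit of that point has exactly $q$ rational points.

The headline quantitative result of \cite{BGV} is that, as $q$ runs through the prime powers,
\begin{equation}\label{EQ1}
2\le\liminf\frac{\ln\pi_{2,q^2-2}(\mathbb F_q)}{q\ln q}\le\limsup\frac{\ln\pi_{2,q^2-2}(\mathbb F_q)}{q\ln q}\le 18.
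\end{equation}
Here $\pi_{2,m}$ is the degree needed to move $m$ points of the plane to prescribed positions. For some families of fields, $18$ is lowered there to constants no smaller than $13.5$. Slides give Inequalities (\ref{EQ1}) with $8$ in place of $18$, by one argument for all characteristics (Theorem \ref{T2}). We do not revisit the other estimates of \cite{BGV}, such as those for small $m$ or for $n\ge 3$.

\section{Introduction}\label{S1}

Throughout, $n\ge 2$ and $m\ge 1$. Permutations are composed from right to left, and $\supp(\sigma)$ is the set of points moved by $\sigma$. If $K$ is finite, then $q:=|K|$. For $m\le |K|^n$, we write $\mathbb D_{n,m}(K)$ for the set of $m$-tuples of distinct points of $K^n$.

As in \cite{BGV}, we use four groups of automorphisms of $\mathbb A^n_K$. The tame group $\TGA_n(K)$ is generated by the affine automorphisms and the maps
\begin{equation}\label{EQ2}
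(x_1,\ldots,x_n)\mapsto\bigl(x_1,\ldots,x_{n-1},x_n+f(x_1,\ldots,x_{n-1})\bigr)
\end{equation}
with $f$ a polynomial. The special group $\SGA_n(K)$ is generated by the subgroups $\mathbb G_{\textup{a}}(K)=K$ that come from faithful actions of $\mathbb G_{\textup{a},K}$ on $\mathbb A^n_K$. Adjoining the subgroups $\mathbb G_{\textup{m}}(K)=K^{\ast}$ that come from faithful actions of $\mathbb G_{\textup{m},K}$ gives $\GGA_n(K)$. Finally, $\STGA_n(K):=\TGA_n(K)\cap\SGA_n(K)$.

\begin{definition}\label{D1}
{\bf (1)} The field $K$ is a $T_{n,m}$ field (resp.\ an $ST_{n,m}$ field) if $\TGA_n(K)$ (resp.\ $\STGA_n(K)$) is transitive on $\mathbb D_{n,m}(K)$.

\smallskip
{\bf (2)} The field $K$ is infinitely transitive if $\GGA_n(K)$ is transitive on $\mathbb D_{n,m}(K)$ for all $n\ge 2$ and all $m\le |K|^n$.

\smallskip
{\bf (3)} We denote by $\pi_{n,m}(K)$ (resp.\ $\pi^{\textup{S}}_{n,m}(K)$) the least $N\le\infty$ such that each element of $\mathbb D_{n,m}(K)$ is mapped to any other by some $a$ in $\TGA_n(K)$ (resp.\ $\STGA_n(K)$) with $\deg(a)\le N$ and $\deg(a^{-1})\le N$.
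\end{definition}

For infinite fields, transitivity goes back to Jelonek, Srinivas, and Kaliman--Zaidenberg (\cite{Je}, \cite{Sr}, \cite{KZ}); a short proof by general position is in \cite{JMM}, Thm.\ 2.3. For finite fields, Maubach determined the permutation group induced by $\TGA_n(K)$ (\cite{Ma}, Thm.\ 2.3), which gives the finite case of Theorem \ref{T1}(2). See also \cite{EG} for a related generation theorem in characteristic $2$, and \cite{Ha} for the signs of elementary and affine automorphisms. The groups $\SGA_n(K)$ and $\GGA_n(K)$ require the signs of arbitrary additive actions, and these were found in \cite{BGV}.

The proof in \cite{BGV} has three separate parts. Infinite fields are handled by citing \cite{Sr} and adapting \cite{KZ}. Over a finite field, a $3$-cycle is extracted from two overlapping products of $p$-cycles (Prop.\ 8.3 there), and the alternating group is reached either by Jordan's theorem or by affine and quadratic conjugations (Thm.\ 9.5 there). Parity comes from a general theorem on linear algebraic groups, proved with quotients by subgroup schemes (Thm.\ 4.1 there). We keep the outline ``$3$-cycles, then parity'' and shorten each step.

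Section \ref{S2} replaces the first two parts by a single argument. Section \ref{S3} replaces the third by a count of roots and completes the proof of the following classification.

\begin{theorem}[{\bf Borisov, Gabber, and Vasiu}]\label{T1}
Let $K$ be a field, $n\ge 2$, and $1\le m\le |K|^n$.

\medskip
{\bf (1)} The field $K$ fails to be an $ST_{n,m}$ field iff $3\le |K|<\infty$ and $m\ge |K|^n-1$.

\smallskip
{\bf (2)} The field $K$ fails to be a $T_{n,m}$ field iff it is finite, $4$ divides $|K|$, and $m\ge |K|^n-1$.

\smallskip
{\bf (3)} The field $K$ fails to be infinitely transitive iff it is finite and $4$ divides $|K|$.
\end{theorem}

Sections \ref{S4} and \ref{S5}, which are not needed for Theorem \ref{T1}, prove the two parts of the next theorem.

\begin{theorem}\label{T2}
Let $K$ be a field with $q$ elements.

\medskip
{\bf (1)} If $q\ge 3$, then $\pi_{2,q^2-2}(K)\le\pi^{\textup{S}}_{2,q^2-2}(K)\le (q-1)^{8q+40\ln q+30}$. If $q$ is odd, then $\pi_{2,q^2}(K)$ has the same upper bound.

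\smallskip
{\bf (2)} If $q\ge 25$, then $\pi_{2,q^2-2}(K)^{q+4}\ge\dfrac{(q^2)!}{4q^6}$.
\end{theorem}

As $\ln\bigl((q^2)!\bigr)\ge 2q^2\ln q-q^2$, this gives Inequalities (\ref{EQ1}) with $8$ in place of $18$ (cf.\ \cite{BGV}, Cor.\ 27.7). The only result quoted in our proofs is K\"onig's edge colouring theorem, used for Theorem \ref{T2}(1). Section \ref{S6} contains two questions.

\section{Slides and $3$-cycles}\label{S2}

In this section $K$ is an arbitrary field.

\begin{definition}\label{D2}
{\bf (1)} A shear with direction $v\in K^n\setminus\{0\}$ is an automorphism $x\mapsto x+f(x)v$, where $f$ is a polynomial in linear forms that vanish at $v$.

\smallskip
{\bf (2)} For distinct $P,Q\in K^n$, the slide $s_{PQ}$ is the permutation of $K^n$ that adds $Q-P$ to each point of the line $PQ$ and fixes all other points.
\end{definition}

Over finite fields, slides are among the selective shifts of \cite{BGV}, Def.\ 8.1.

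A shear has the form (\ref{EQ2}) in suitable linear coordinates. It is also the value at $t=1$ of the additive action $x\mapsto x+tf(x)v$, which is faithful if $f\neq 0$. So shears belong to $\STGA_n(K)$. Translations and elementary matrices are shears, so $\TGA_n(K)$ is generated by the shears and the matrices $\textup{diag}(\gamma,1,\ldots,1)$ with $\gamma\in K^{\ast}$. Hence
\begin{equation}\label{EQ3}
\STGA_n(K)\leqslant\TGA_n(K)\leqslant\GGA_n(K).
\end{equation}

\begin{fact}\label{F1}
If $\alpha$, $\tau$, and $\beta$ are permutations of a set and $\alpha$ agrees with $\tau$ on $\supp(\beta)$, then $\alpha\beta\alpha^{-1}=\tau\beta\tau^{-1}$.
\end{fact}

\begin{proof}
The permutations $\tau^{-1}\alpha$ and $\beta$ have disjoint supports, so they commute.
\end{proof}

The next lemma is an instance of the classical formula for the commutator of two permutations whose supports share one point. Row and column shifts are used to build $3$-cycles in the torus puzzle as well (see \cite{A} and \cite{CL}).

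\begin{lemma}\label{L1}
If $P,Q,O\in K^n$ are non-collinear, then $s_{PQ}s_{PO}s_{PQ}^{-1}s_{PO}^{-1}=(P\;Q\;O)$.
\end{lemma}

\begin{proof}
Let $\alpha:=s_{PQ}$, $\beta:=s_{PO}$, and $\tau:=(P\;Q)$. As $\alpha$ agrees with $\tau$ on the line $PO$, Fact \ref{F1} gives
\[\alpha\beta\alpha^{-1}\beta^{-1}=\tau\cdot\beta\tau\beta^{-1}=(P\;Q)(O\;Q)=(P\;Q\;O).\qedhere\]
\end{proof}

\begin{proposition}\label{PR1}
Let $\Gamma$ be the group of those permutations of $K^n$ that agree on each finite subset with some product of shears.

\medskip
{\bf (1)} The group $\Gamma$ contains all slides and all even permutations of finite support.

\smallskip
{\bf (2)} If $m+2\le |K|^n$, then $\STGA_n(K)$ is transitive on $\mathbb D_{n,m}(K)$.
\end{proposition}

\begin{proof}
For part (1), consider a slide $s_{PQ}$ and a finite set $Y\subset K^n$. Choose linear coordinates in which $Q-P=(0,\ldots,0,1)$. The line $PQ$ is then $\{c\}\times K$ with $c\in K^{n-1}$. Lagrange interpolation gives $f\in K[x_1,\ldots,x_{n-1}]$ that equals $1$ at $c$ and $0$ at all other points of the projection of $Y$ to $K^{n-1}$. The shear (\ref{EQ2}) agrees with $s_{PQ}$ on $Y$. Thus $s_{PQ}\in\Gamma$.

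By Lemma \ref{L1}, $\Gamma$ contains the $3$-cycles of non-collinear points. If $P,Q,O$ are distinct and collinear, then for a point $R$ off their line we have $(P\;Q\;O)=(R\;P\;Q)(R\;Q\;O)\in\Gamma$. The $3$-cycles generate the even permutations of finite support, which proves part (1).

For part (2), given two tuples, take a permutation of finite support that maps the first to the second. If it is odd, follow it by a transposition of two points outside the second tuple. Now apply part (1).
\end{proof}

\section{On additive actions over finite fields}\label{S3}

The next count is an elementary case of Lang's theorem that isogenous connected groups over a finite field have equally many rational points (\cite{La}). We prove it directly.

\begin{lemma}\label{L2}
Let $K$ be finite and let $\mathbb G_{\textup{a},K}$ act on $\mathbb A^n_K$. Then for each $t\in K$, the number of points of $K^n$ moved by $t$ is divisible by $q$.
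\end{lemma}

\begin{proof}
Let $\overline K$ be an algebraic closure of $K$. Let $P\in K^n$ be moved by $t$, and let $H\subset\overline K$ be its stabilizer. The coordinates of $s\cdot P$ are polynomials in $s$ with coefficients in $K$, not all constant. So $H$ is finite, and raising coordinates to the $q$-th power maps $s\cdot P$ to $s^q\cdot P$. Hence
\[s\cdot P\in K^n\iff s^q\cdot P=s\cdot P\iff s^q-s\in H.\]
For each $h\in H$, the separable equation $s^q-s=h$ has $q$ roots. So $q|H|$ values of $s$ give points of $K^n$. Each point of the orbit $\overline K\cdot P$ comes from $|H|$ values of $s$, so the orbit contains exactly $q$ points of $K^n$. All of them have stabilizer $H$, as $\overline K$ is commutative, and so all are moved by $t$. Thus the orbits partition the points of $K^n$ moved by $t$ into sets of size $q$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S3.1}
If $m+2\le |K|^n$, in particular if $K$ is infinite, then the three groups in (\ref{EQ3}) are transitive on $\mathbb D_{n,m}(K)$ by Proposition \ref{PR1}(2).

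Now let $K$ be finite and $m\ge q^n-1$. A group is transitive on $\mathbb D_{n,m}(K)$ iff it induces every permutation of $K^n$. Each of the three groups induces all of $\Gamma$, and hence all even permutations. So it is transitive iff it induces an odd permutation.

{\bf Case 1: $q=2$.} A slide is a transposition, so all three groups are transitive.

{\bf Case 2: $q$ is odd.} The group $\SGA_n(K)$ is generated by elements of odd order, so it induces only even permutations and $\STGA_n(K)$ is not transitive. If $\gamma$ generates $K^{\ast}$, then $\textup{diag}(\gamma,1,\ldots,1)$ induces $q^{n-1}$ disjoint cycles of length $q-1$. This permutation is odd, so $\TGA_n(K)$ and $\GGA_n(K)$ are transitive.

{\bf Case 3: $4\mid q$.} The elements of a subgroup $\mathbb G_{\textup{m}}(K)$ have odd order. An element of a subgroup $\mathbb G_{\textup{a}}(K)$ has order at most $2$, and by Lemma \ref{L2} it induces an even number of disjoint transpositions. So $\GGA_n(K)$ induces only even permutations, and none of the three groups is transitive.

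These cases give all three parts of Theorem \ref{T1}.\qed

\section{Upper bounds for $n=2$ via row permutations}\label{S4}

In this section $n=2$ and $3\le q<\infty$, and we identify a shear with the permutation it induces. Every function $K\to K$ is given by a polynomial of degree at most $q-1$. So the shears with direction $v$ are exactly the permutations that translate each line parallel to $v$ along itself, and each is induced by a shear automorphism of degree at most $q-1$. Shears are even by Cases 2 and 3 above.

The \emph{rows} are the lines $L_y:=K\times\{y\}$. Let $\mathcal R$ be the group of permutations of $K^2$ that map each row to itself. The main point is that conjugating a shear by an element of $\mathcal R$ is cheap. The idea of carrying points along one line while the transversal lines are shifted also appears in the algorithm of \cite{CL}.

\begin{lemma}\label{L3}
If $\rho\in\mathcal R$ and $u$ is a shear with non-horizontal direction, then $\rho u\rho^{-1}$ is a product of $2q+1$ shears.
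\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_q$ be the lines in the direction of $u$. Then $u=u_1\cdots u_q$, where $u_i$ is the shear that equals $u$ on $\lambda_i$ and fixes all other points. As $\lambda_i$ meets each row once, $\rho$ agrees on $\lambda_i$ with a horizontal shear $h_i$. By Fact \ref{F1},
\[\rho u\rho^{-1}=\prod_{i=1}^q h_iu_ih_i^{-1}=h_1\,u_1\,(h_1^{-1}h_2)\,u_2\cdots(h_{q-1}^{-1}h_q)\,u_q\,h_q^{-1}.\qedhere\]
\end{proof}

Part (1) of the next lemma rests on the classical row--column--row factorization of permutations of a grid (e.g., see \cite{Sa}, Sect.\ 3).

\begin{lemma}\label{L4}
{\bf (1)} Each permutation $\sigma$ of $K^2$ can be written as $a\rho$, with $a$ a product of $4q+2$ shears and $\rho\in\mathcal R$.

\smallskip
{\bf (2)} Each $\rho\in\mathcal R$ can be written as $b\rho'$, with $b$ a product of $4q+4$ shears, $\rho'\in\mathcal R$, and $\supp(\rho')\subset L_0\cup L_1$.
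\end{lemma}

\begin{proof}
Let $u$ be the vertical shear $(x,y)\mapsto(x,x+y)$.

For part (1), form a bipartite multigraph on two copies of the set of rows, with one edge for each $P\in K^2$, joining the row of $P$ to the row of $\sigma(P)$. It is $q$-regular. K\"onig's theorem (\cite{Ko}) states that the edges of a finite $q$-regular bipartite multigraph split into $q$ perfect matchings. So there is a function $c:K^2\to K$ that is bijective on each $L_y$ and on each $\sigma^{-1}(L_y)$.

The line $u(L_{c(P)})$ meets each row once. Let $\rho_3(P)$ be its point in the row of $P$, and let $\rho_1^{-1}\bigl(\sigma(P)\bigr)$ be its point in the row of $\sigma(P)$. By the choice of $c$, this defines $\rho_1,\rho_3\in\mathcal R$. The permutation $\rho_1^{-1}\sigma\rho_3^{-1}$ preserves each line $u(L_y)$, so it equals $u\rho_2u^{-1}$ with $\rho_2\in\mathcal R$. Thus
\[\sigma=\rho_1u\rho_2u^{-1}\rho_3=\bigl[\rho_1u\rho_1^{-1}\bigr]\,\bigl[(\rho_1\rho_2)u^{-1}(\rho_1\rho_2)^{-1}\bigr]\,\rho_1\rho_2\rho_3,\]
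and Lemma \ref{L3} applies to both brackets.

For part (2), let $\gamma$ generate $K^{\ast}$, let $\delta:=1-\gamma^{-1}$, and consider the linear shear
\[w(x,y):=(x,y)+\gamma(\delta y-x)\cdot(\delta,1).\]
Its direction is non-horizontal and its second coordinate is $\gamma(y-x)$. So $g:=wu$ maps each $L_y$ onto $L_{\gamma y}$, and hence normalizes $\mathcal R$. Define $\theta\in\mathcal R$ to be the identity on $L_0$ and to be $(\rho g)^ig^{-i}$ on $L_{\gamma^i}$ for $0\le i\le q-2$. For $1\le i\le q-2$ we have $\theta=\rho\cdot g\theta g^{-1}$ on $L_{\gamma^i}$. Therefore, outside $L_0\cup L_1$, $\rho$ agrees with
\[b:=\theta g\theta^{-1}g^{-1}=(\theta w\theta^{-1})(\theta u\theta^{-1})u^{-1}w^{-1}\in\mathcal R.\]
By Lemma \ref{L3}, $b$ is a product of $4q+4$ shears. We take $\rho':=b^{-1}\rho$.
\end{proof}

The last two rows are handled by running Lemma \ref{L1} on many triples at once.

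\begin{lemma}\label{L5}
{\bf (1)} A product of disjoint $3$-cycles supported in one row is a product of $8$ shears.

\smallskip
{\bf (2)} Each permutation $\rho$ supported in one row can be written as $b\tau$, with $b$ a product of at most $20\ln q+8$ shears and $\tau$ either the identity or a transposition in that row.
\end{lemma}

\begin{proof}
For part (1), let the cycles be $(P_i\;Q_i\;O_i)$ with $1\le i\le k$; so $3k\le q$. Choose $y_1,\ldots,y_k\in K$ such that the $2k$ elements $y_i$ and $y_i+1$ are distinct. This is possible because each choice of $y_i$ excludes at most three values.

The $3k$ points have distinct first coordinates. After conjugating by a vertical shear, we can therefore assume that $P_i,Q_i\in L_{y_i}$ and $O_i\in L_{y_i+1}$. After conjugating by a horizontal shear, we can also assume that $P_i=(0,y_i)$ and $O_i=(0,y_i+1)$; then no $Q_i$ is on the line $x=0$. Let $\beta$ be the slide of this line by $(0,1)$, and let $\alpha$ be the horizontal shear $\prod_i s_{P_iQ_i}$. On $\supp(\beta)$, $\alpha$ agrees with $\prod_i(P_i\;Q_i)$. As in Lemma \ref{L1},
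\[\alpha\beta\alpha^{-1}\beta^{-1}=\prod_i(P_i\;Q_i)\prod_i(O_i\;Q_i)=\prod_i(P_i\;Q_i\;O_i).\]
Together with the two conjugations, this uses $8$ shears.

For part (2), suppose that $\rho$ moves $r\ge 3$ points, and let $k:=\lfloor r/3\rfloor$. A cycle of length $l\ge 2$ contains $\lfloor l/2\rfloor\ge l/3$ disjoint pairs $\{P,\rho(P)\}$. So we can choose $k$ disjoint such pairs and complete them to disjoint $3$-cycles $\bigl(P_i\;\rho(P_i)\;O_i\bigr)$ inside $\supp(\rho)$. If $\theta$ is their product, then $\theta^{-1}\rho$ fixes each $P_i$. So it moves $r'\le r-k$ points, and $r'-2\le\frac23(r-2)$. After at most $\lceil\log_{3/2}q\rceil\le 2.5\ln q+1$ such steps, at most two points are moved. Each step costs $8$ shears by part (1).
\end{proof}

\subsection{Proof of Theorem \ref{T2}(1)}\label{S4.1}
Let $\sigma$ be an even permutation of $K^2$. Apply both parts of Lemma \ref{L4}, and then Lemma \ref{L5}(2) to $L_0$ and to $L_1$. The remaining factor is even and moves at most two points in each of these rows. So it is either the identity or
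\[(P\;Q)(P'\;Q')=(P\;Q\;P')(Q\;P'\;Q')\]
with $P,Q\in L_0$ and $P',Q'\in L_1$. The latter is a product of $8$ shears by Lemma \ref{L1}. Hence $\sigma$ is a product of at most
\[(4q+2)+(4q+4)+2(20\ln q+8)+8=8q+40\ln q+30\]
shears. Thus $\sigma$ is induced by some $a\in\STGA_2(K)$ such that $a$ and $a^{-1}$ have degree at most $(q-1)^{8q+40\ln q+30}$.

The even permutations are transitive on $\mathbb D_{2,q^2-2}(K)$, which gives the first assertion. If $q$ is odd, then composing with the linear map of Case 2 gives the odd permutations without changing degrees.\qed

\begin{remark}\normalfont\label{R1}
If $q$ is prime, then the shear $g(x,y):=(x,y+1)$ permutes all the rows cyclically. In the proof of Lemma \ref{L4}(2) we can then take $\theta:=(\rho g)^ig^{-i}$ on $L_i$ for $0\le i\le q-1$, and $b$ needs only $2q+2$ shears. So along the primes the constant $8$ becomes $6$.
\end{remark}

\section{Lower bounds for $n=2$ via a weighted count}\label{S5}

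As in \cite{BGV}, Sect.\ 27, which builds on \cite{DY}, we count the permutations induced by automorphisms of bounded degree. Rankin's trick reduces the count to a geometric series. The degree formula in part (1) below is classical (see \cite{vdK} and \cite{FM}), and we include the usual argument.

\begin{proposition}\label{PR2}
{\bf (1)} Each $a\in\TGA_2(K)$ can be written as $u_1\cdots u_jc$, with $j\ge 0$, $c$ affine, and $u_i$ a shear of degree $d_i\ge 2$, in such a way that $\deg(a)=d_1\cdots d_j$.

\smallskip
{\bf (2)} If $25\le q<\infty$, then the elements of $\TGA_2(K)$ of degree at most $N$ induce at most $2q^6N^{q+4}$ permutations of $K^2$.
\end{proposition}

\begin{proof}
Affine conjugates of shears are shears, so $a=u_1\cdots u_jc$ with shears $u_i$ and $c$ affine. Take $j$ minimal. Then $d_i\ge 2$ for each $i$, and consecutive shears have non-parallel directions. Write $u_i(P)=P+f_i\bigl(l_i(P)\bigr)v_i$, where $l_i$ is a linear form with kernel $Kv_i$ and $\deg(f_i)=d_i$. As $l_{i-1}(v_i)\neq 0$, descending induction on $i$ shows that the top homogeneous part of $u_i\cdots u_j$ is $v_i$ times a non-zero form of degree $d_i\cdots d_j$. This proves part (1).

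For part (2), there are at most $q^6$ affine maps and at most $n_d:=(q+1)q^{d+1}$ shears of degree at most $d$. Each $u_i$ induces the same permutation as a shear of degree at most $\min(d_i,q)$. So the number of permutations is at most
\[q^6\sum_{j\ge 0}\;\sum_{\substack{2\le d_1,\ldots,d_j\le q\\ d_1\cdots d_j\le N}}n_{d_1}\cdots n_{d_j}\;\le\; q^6N^{q+4}\sum_{j\ge 0}\Bigl(\sum_{d=2}^q\frac{n_d}{d^{q+4}}\Bigr)^j.\]
The function $d\mapsto(q+4)\ln d-(d+4)\ln q$ is concave and vanishes at $d=q$. It is positive at $d=2$, as $2^{q+4}>q^6$ for $q\ge 25$. Hence $d^{q+4}\ge q^{d+4}$ for $2\le d\le q$. So the sum in parentheses is at most $(q-1)(q+1)q^{-3}\le\frac12$, which proves part (2).
\end{proof}

\subsection{Proof of Theorem \ref{T2}(2)}\label{S5.1}
The set $\mathbb D_{2,q^2-2}(K)$ has $(q^2)!/2$ elements. Each is the image of one fixed tuple under a tame automorphism of degree at most $N:=\pi_{2,q^2-2}(K)$. So $(q^2)!/2\le 2q^6N^{q+4}$ by Proposition \ref{PR2}(2).\qed

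\section{Open questions}\label{S6}

\subsection{On the constant}
Problem 3 of \cite{BGV}, Subsect.\ 32.3 asks for the limits of ratios such as the one in Inequalities (\ref{EQ1}). The count of Section \ref{S5} leaves room for the following.

\smallskip\noindent
{\bf Question.} Is each even permutation of $\mathbb F_q^2$ a product of $\bigl(2+o(1)\bigr)q$ shears?

\subsection{On unordered sets}
Let $\upsilon_{2,m}(K)$ be defined like $\pi_{2,m}(K)$, but for subsets with $m$ elements, and take $m=\lfloor q^2/2\rfloor$. Theorem \ref{T2}(1) gives $\ln\upsilon_{2,m}(\mathbb F_q)\le\bigl(8+o(1)\bigr)q\ln q$, which improves the upper bounds of \cite{BGV}, Cor.\ 30.12. We do not recover the lower bound $\bigl(2-o(1)\bigr)q\ln q$ stated there. Applied to the $\binom{q^2}{m}$ subsets, Proposition \ref{PR2}(2) gives only $\bigl(\ln 2-o(1)\bigr)q$. The expression in \cite{BGV}, Thm.\ 30.11(1), from which that lower bound is derived, is also asymptotic to $q\ln 2$.

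\smallskip\noindent
{\bf Question.} Is $\ln\upsilon_{2,\lfloor q^2/2\rfloor}(\mathbb F_q)=O(q)$?

\end{document}
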